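\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\newtheorem{rem}{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Mergelyan's approximation theorem with locally univalent functions and a problem of Pohl and Roth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be any compact plane set with connected complement. We prove that a function which is continuous on $K$ and locally univalent in its interior is a uniform limit of locally univalent entire functions. We also show that the corresponding version of Arakelyan's theorem fails, already for $e^{z^2}$ on a half-plane. This answers both parts of a problem of Pohl and Roth. The proof develops Andersson's method for approximation by nonvanishing polynomials on trees of Jordan domains. As applications we obtain universality theorems of Birkhoff and Voronin type in which the approximating translates have no critical points on $K$.
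\end{abstract}

\section{Introduction}

\subsection{Locally univalent approximation}

An analytic function is locally univalent if its derivative has no zeros. Gunning and Narasimhan \cite{GN} constructed such a function on every open Riemann surface. Runge's theorem also holds within this class, see Forstneri\v{c} \cite{Fo1} and Pohl--Roth \cite[Theorem 2.1]{PR}. For entire functions it reads as follows.

\begin{thm}\label{runge} (Forstneri\v{c}, Pohl--Roth) Let $K\subset\C$ be compact with connected complement. A function which is locally univalent in a neighbourhood of $K$ is a uniform limit on $K$ of locally univalent entire functions.
\end{thm}

For meromorphic versions see \cite{PR} and \cite{Fo2}.

\subsection{Mergelyan's theorem and nonvanishing polynomials}

If nothing is required of the approximants, no neighbourhood of $K$ is needed \cite{Me}. Let $A(K)$ denote the continuous functions on $K$ that are analytic in the interior $K^\circ$.

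\begin{thm}\label{merg} (Mergelyan) If $K$ is compact with connected complement, then the polynomials are dense in $A(K)$.
\end{thm}

In connection with the universality of zeta-functions, Andersson \cite{An} asked whether the polynomials can be chosen without zeros on $K$ when the function has none in $K^\circ$. He proved the following case.

\begin{thm}\label{and} (Andersson) Let $K$ be compact with connected complement, and suppose that $K^\circ$ has finitely many components, all of them Jordan domains. If $f\in A(K)$ vanishes neither in $K^\circ$ nor where the closures of two components meet, then $f$ is a uniform limit of polynomials without zeros on $K$.
\end{thm}

His proof has three ingredients. On each component the function is dilated by means of the Riemann map. The components form a tree, along which the resulting functions are glued by multiplicative corrections. Finally, the zeros of an approximating polynomial are moved off the nowhere dense set $\partial K$. Theorem \ref{and} has been extended by Gauthier--Knese \cite{GK}, and by Khrushchev \cite{Kh} to locally connected sets.

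\section{Removing local univalence on the boundary}

\subsection{Two questions and their answers}

Pohl and Roth \cite[Problem 2.4]{PR} asked the following, and pointed out the analogy with Andersson's problem.

\begin{ques} Let $K$ be compact with connected complement, and let $f\in A(K)$ be locally univalent in $K^\circ$. Is $f$ a uniform limit of locally univalent entire functions?
\end{ques}

\begin{ques} Is this true in the setting of Arakelyan's theorem, where $K$ is closed and unbounded, and $\widehat\C\setminus K$ is connected and locally connected at $\infty$?
\end{ques}

As far as we know both questions have remained open. Question 1 cannot be reduced to zero-free approximation of $f'$. The derivative need not be bounded, and since $K$ need not be rectifiably connected, a small error in $f'$ need not give a small error in $f$. Our main result answers it in the affirmative, with no further condition on $K$.

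\begin{thm}\label{main} Let $K$ be compact with connected complement and let $f\in A(K)$. The following are equivalent.
\begin{enumerate}
\item[(i)] On each component of $K^\circ$ the function $f$ is locally univalent or constant.
\item[(ii)] $f$ is a uniform limit on $K$ of locally univalent entire functions.
\item[(iii)] $f$ is a uniform limit on $K$ of polynomials without critical points on $K$.
\end{enumerate}
\end{thm}

The answer to Question 2 is negative. The function $e^{z^2}$ is locally univalent in a neighbourhood of the half-plane $\Re z\ge1$, but we have the following.

\begin{thm}\label{ara} If $g$ is entire and $g(z)-e^{z^2}$ is bounded for $\Re z\ge1$, then $g$ has a critical point.
\end{thm}

\subsection{Consequences for universality}

\begin{cor} There is a locally univalent entire function $G$ such that, for all $K$ and $f$ satisfying (i) of Theorem \ref{main}, some sequence of translates $G(z+k)$, with $k$ a positive integer, tends to $f$ uniformly on $K$.
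\end{cor}

\begin{proof} By \cite[Section 2.2]{PR} there is a locally univalent entire $G$ such that these translates are dense among the locally univalent entire functions, in the topology of locally uniform convergence. Apply Theorem \ref{main}.
\end{proof}

\begin{cor} Let $K$ be a compact subset of $1/2<\Re z<1$ with connected complement. Let $f\in A(K)$ be nonvanishing on $K$ and locally univalent in $K^\circ$, and let $\varepsilon>0$. Then the $t>0$ for which the Riemann zeta-function satisfies
$$|\zeta(z+it)-f(z)|<\varepsilon\quad\text{and}\quad\zeta'(z+it)\ne0\qquad(z\in K)$$
form a set of positive lower density.
\end{cor}

\begin{proof} Choose a locally univalent entire $g$ with $|g-f|<\min(\varepsilon/2,\min_K|f|)$ on $K$. Let $K'$ be a compact neighbourhood of $K$ in the strip, with connected complement, on which $g\ne0$. By the Voronin--Bagchi theorem \cite[Theorem 1.9]{St}, for every $\delta>0$ the $t$ with $\max_{K'}|\zeta(z+it)-g(z)|<\delta$ have positive lower density. For small $\delta$, Cauchy's estimate shows that these $t$ have the required properties.
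\end{proof}

\subsection{The method}

We follow the plan of the proof of Theorem \ref{and}. First we approximate $f$ by a polynomial $p$ and move the zeros of $p'$ off $\partial K$. Then only finitely many components of $K^\circ$ contain critical points of $p$. On each of them we use the Riemann map and a dilation to replace $p$ by a copy of $f$. Finally we multiply the corrections to $p'$ together, matching values in the directions where one component meets the others.

Since the Riemann map need not be continuous up to the boundary, the dilated function need not be close to $f$. We must therefore return from $f$ to $p$ near the boundary without creating critical points. This is the new step, and it is carried out in Section \ref{lemmas}.

\begin{rem} The cut-off functions $1/(1+\Psi)$ below go back to Fatou's peak functions. Taking for $\Psi$ a potential of $|\phi'|^2\,dA$ is suggested by the factorization of Dirichlet functions due to Aleman, Hartz, McCarthy and Richter \cite{AHMR}. The weighted means \eqref{theta} and \eqref{Hdef} are analytic versions of Shepard's interpolation formula \cite{Sh}.
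\end{rem}

\section{Passing from one function to another}\label{lemmas}

Let $\D$ be the unit disc and $\T$ the unit circle. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ if $A\ll B\ll A$. The symbol $c_0$ denotes a positive constant that may change from line to line. Throughout,
$$y=y(w)=1-|w|,\qquad s=\tfrac1{20},\qquad \alpha=\tfrac s7,$$
$B_w$ is the disc with centre $w$ and radius $y/2$, and $\rho$ is the hyperbolic distance, with density $2/(1-|w|^2)$.

If $\phi:\D\to\D$ is univalent, then $y|\phi'|\le1$ and $\int_\D|\phi'|^2dA\le\pi$, so that $y|\phi'|\to0$ as $y\to0$. We also have Koebe's estimate
\begin{equation}\label{koebe}
|\phi''(w)/\phi'(w)|\le 6/(1-|w|^2),
\end{equation}
which implies that $|\phi'|\asymp|\phi'(w)|$ on $B_w$. For these facts and for the kernel theorem see \cite[Chapter 1]{Po}.

\subsection{From the exponential function to a constant}

\begin{lem}\label{L1} Let $\nu$ be a positive measure of mass at most $1/6$ on $\Re\xi\ge0$, and put $I(v)=\int|v+\bar\xi|^{-1/4}d\nu(\xi)$. There is an analytic function $\Theta$ on $\Re v>0$ such that, with absolute implied constants,
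$$\Theta(v)=v+O\big((1+\Re v)^{-2}\big),\qquad e^{-\Theta(v)}=1+O\big((1+I(v))^{-1}\big).$$
\end{lem}

\begin{proof} For $\tau\in[0,2\pi)$ let $\Delta(\xi)$ be the distance from $\Im\xi$ to $\tau+2\pi\Z$. The mean of $\Delta(\xi)^{-1/4}$ over $\tau$ is an absolute constant, so we can fix $\tau$ with $\int\Delta^{-1/4}d\nu\ll1$. Define $c(\xi)\in2\pi i\Z$ by $\Im\xi-\Im c(\xi)\in[\tau,\tau+2\pi)$. With $a=v+\bar\xi$ and $k=a^{-1/4}(1+a)^{-3}$, put
\begin{equation}\label{theta}
\Psi(v)=\int k\,d\nu(\xi),\qquad \Theta(v)=\frac{v+\int k\,c(\xi)\,d\nu(\xi)}{1+\Psi(v)}.
\end{equation}
Since $\Re a>0$, we have $\Re a^{-1/4}\ge\frac12|a|^{-1/4}$ and $|k-a^{-1/4}|\le|a|^{-1/4}\min(2,3|a|)\le3$. Hence $\Re(1+\Psi)\ge(1+I)/2$. Furthermore $|c(\xi)-v|\le4\pi+|a|\ll|1+a|$. Thus $\Theta$ is analytic and
$$\Theta(v)-v=\frac{\int k\,(c(\xi)-v)\,d\nu}{1+\Psi}\ll(1+\Re v)^{-2}.$$
For $\Re v\ge1$ this also gives the second estimate, since then $I\le1$.

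Let $\Re v\le1$, so that $v-c(v)\ll1$. If $c(\xi)\ne c(v)$ then $|a|\ge\Delta(\xi)$, and therefore $k\,(c(\xi)-c(v))\ll\Delta(\xi)^{-1/4}$. It follows that
$$\Theta(v)-c(v)=\frac{v-c(v)+\int k\,(c(\xi)-c(v))\,d\nu}{1+\Psi}\ll\frac1{1+I(v)}.$$
As $e^{-c(v)}=1$, the lemma follows.
\end{proof}

\subsection{From a constant to the derivative of a conformal map}

\begin{lem}\label{L2} Let $\phi:\D\to\D$ be univalent, let $Z$ be a monic polynomial of degree $d$ with all zeros in $|w|\le r_0<1$, and let $Y\subset\T$ have at most $N$ points. Suppose that $0<\eta<1$, $0<t<(1-r_0)/4$ and
\begin{equation}\label{area}
\int_{y\le2t}|\phi'|^2(y/t)^{s/4}\,dA\le\eta^4.
\end{equation}
Then there is a nonvanishing analytic function $\Gamma$ on $\D$ such that
\begin{align}
\Gamma&=(\eta/t)\exp O\big((t/y)^{s/2}\big)&&(y\ge t),\label{G1}\\
y\,|\Gamma-Z\phi'|&\ll\eta\,(y/t)^\alpha&&(y\le t),\label{G2}\\
\Gamma&=Z\phi'\exp O_{t,\eta}\big(|w-\zeta|^s\Lambda^2\log(1/y)\big)&&(y\le t,\ \zeta\in Y),\label{G3}
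\end{align}
where $\Lambda=\log(e/|\phi'(0)|)$. Apart from the indicated dependence, the constants depend only on $d$, $r_0$ and $N$.
\end{lem}

\begin{proof} Put $r=1-t$ and $A=\{1-2t\le|\xi|\le1\}$. On $A$ we have $|Z|\asymp1$ and $Z'/Z\ll1$. Let $h$ be an analytic logarithm of $\eta/(t\phi')$, and put $\beta(\xi)=1+|\Re h(r\xi)|$. Define a measure on $A$ by
$$\mu=\Big(\frac{y|\phi'|}\eta\Big)^3\Big(\frac yt\Big)^{s/2}\frac{dA}{y^2}+\sum_{\zeta\in Y}\frac{\delta_\zeta}{\beta(\zeta)},$$
where $\delta_\zeta$ is the unit point mass. Write $x=y|\phi'|/\eta\le1/\eta$. By \eqref{koebe} we have $\beta\ll(1+|\log x|)\log(3t/y)$ on $A\cap\D$. Since $x(1+|\log x|)\ll\eta^{-2}$, assumption \eqref{area} gives
\begin{equation}\label{mass}
\int\beta\,d\mu\ll1.
\end{equation}

The function $\vartheta(\xi)=\arg Z(\xi)-\Im h(r\xi)\in\R/2\pi\Z$ has gradient $O(1/t)$ on $A$. Let $\Delta(\xi)$ be the distance in $\R/2\pi\Z$ from $\vartheta(\xi)$ to $\tau$. By averaging we can fix $\tau\in[0,2\pi)$ with $\int\Delta^{-s}d\mu\ll1$. For $\xi\in A$ let $c(\xi)$ be the logarithm of $Z(\xi)$ for which $\Im c(\xi)-\Im h(r\xi)\in[\tau,\tau+2\pi)$. With $k=(t/(1-\bar\xi w))^s$ define
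\begin{equation}\label{Hdef}
\Psi=\int k\,d\mu(\xi),\quad\gamma=\frac1{1+\Psi},\quad H=\gamma\Big(h+\int k\,c(\xi)\,d\mu(\xi)\Big),\quad\Gamma=\phi'e^H.
\end{equation}
Since $|\arg k|\le\pi s/2$, these are analytic functions of $w\in\D$, and
\begin{equation}\label{sector}
|\gamma|\le1,\qquad|\arg\gamma|\le\frac\pi{40},\qquad\frac1{|\gamma|}\gg\int|k|\,d\mu.
\end{equation}

Let $y=y(w)\ge t$. By \eqref{koebe},
$$c(\xi)-h(w)\ll\beta(\xi)+\rho(r\xi,w)\ll\beta(\xi)\log\big(2+|1-\bar\xi w|/t\big).$$
As $|1-\bar\xi w|\ge y$, we get from \eqref{mass} that $H-h=\gamma\int k\,(c(\xi)-h(w))\,d\mu\ll(t/y)^{s/2}$. This is \eqref{G1}.

From now on let $y\le t$. We claim that
\begin{equation}\label{jump}
k\,(c(\xi)-c(w))\ll\Delta(\xi)^{-s}\qquad(\xi\in A).
\end{equation}
Note that $|k|\le(t/|w-\xi|)^s$, and that $\xi$ and $w$ are joined in $A$ by a path of length $O(|w-\xi|)$. If $|w-\xi|<c_0t\Delta(\xi)$ with $c_0$ small, then $\vartheta\ne\tau$ on this path. Hence $c$ is a continuous branch of $\log Z$ there, and $c(\xi)-c(w)\ll|w-\xi|$. Otherwise we use $c(\xi)-c(w)\ll1+|h(r\xi)-h(rw)|\ll\log(2+|w-\xi|/t)$. In both cases \eqref{jump} follows.

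Put $X=\log(t/y)\ge0$ and define $D\in\R$ by $y|\phi'(w)|=\eta e^{-D}$. Then $\Re h(w)=D-X$, and $|h(w)-h(rw)|\le6X+O(1)$ by \eqref{koebe}. Using \eqref{jump} we obtain
\begin{equation}\label{Hc}
H-c(w)=\gamma\big(h(w)-c(w)+O(1)\big)=\gamma\big(D-X+i\theta X+O(1)\big)
\end{equation}
for some $\theta\in[-6,6]$. Since $6\tan(\pi/40)<1/2$, it follows from \eqref{sector} that
\begin{equation}\label{ReH}
\Re(H-c(w))\le(D-X/2)\Re\gamma+O(1).
\end{equation}
To prove \eqref{G2} we must show that $e^{-D}|e^{H-c(w)}-1|\ll e^{-\alpha X}$. If $D\ge X/2$, the left side is $O(e^{-X/2})$ by \eqref{ReH}. If $D<X/2$, write $D=sX/6-D'$. Integration over $B_w$ shows that
$$\int|k|\,d\mu\gg e^{sX}\mu(B_w)\gg e^{sX/2-3D}=e^{3D'}.$$
By \eqref{ReH} we now have $|e^{H-c(w)}-1|\ll|H-c(w)|$, so \eqref{sector} and \eqref{Hc} give
$$e^{-D}|e^{H-c(w)}-1|\ll(1+X)e^{-sX/6}\,(1+|D'|)\,e^{D'}\min(1,e^{-3D'})\ll e^{-\alpha X}.$$

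Finally, the point mass at $\zeta\in Y$ gives $\gamma\ll\beta(\zeta)(|w-\zeta|/t)^s$. By \eqref{koebe} we have $\beta(\zeta)\ll_{t,\eta}\Lambda$ and $1+|D|+X\ll_{t,\eta}\Lambda\log(1/y)$. Thus \eqref{G3} follows from \eqref{Hc}.
\end{proof}

\subsection{From a locally univalent function to a polynomial}

\begin{lem}\label{L3} Let $\phi_n:\D\to\D$ be univalent functions converging locally uniformly to $\phi$, which is univalent or constant. Let $p$ be a polynomial with $\liminf_{y\to0}|p'\circ\phi|>0$. Let $F$ be locally univalent on $\D$, with $y|F'|\to0$ as $y\to0$. Let $Y_n\subset\T$ have at most $N$ points, and let $\eta>0$.

Then there is a constant $M$ with the following property. For all large $n$ there are a meromorphic function $R_n$ without zeros and an analytic function $E_n$ on $\D$ such that $E_n'=(R_n-1)(p\circ\phi_n)'$ and:
\begin{enumerate}
\item[(a)] The poles of $R_n$ are the points $\phi_n^{-1}(z)$, where $z$ runs through the zeros of $p'$ in $\phi(\D)$, with the same multiplicities.
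\item[(b)] For each $w\in\D$ there is $w'\in\D$ with $|w-w'|\le\eta$ and $|E_n(w)-(F-p\circ\phi)(w')|\le\eta$.
\item[(c)] $|E_n'|\le My^{\alpha-1}$ on $\D$.
\item[(d)] If $\zeta\in Y_n$ and $|w-\zeta|\le1/M$, then $R_n(w)=e^H$, where
$$|H|\le M|w-\zeta|^s\log^2(e/|\phi_n'(0)|)\log(1/y).$$
\end{enumerate}
\end{lem}

\begin{proof} Implied constants may depend on $p$, $\phi$ and $N$, but not on $\eta$, $n$ or the parameter $t$ below. We may assume that $\eta$ is small, and it suffices to obtain the error $O(\eta)$ in (b).

\medskip\noindent{\em Choice of the dilation.} Let $Z_n$ be the monic polynomial whose zeros are the points in (a). For large $n$ these points are defined and lie in a fixed disc $|w|\le r_0<1$, and $Z_n$ converges to a polynomial $Z$. Put
$$b_n=\frac{p'\circ\phi_n}{Z_n},\qquad b=\frac{p'\circ\phi}Z,\qquad q=\frac{F'}b.$$
By the maximum principle $b_n\ll1$, $|b|\asymp1$, and $b_n\to b$ locally uniformly. The function $q$ is nonvanishing and $y|q|\to0$. Choose $t=1/J<\min(\eta,(1-r_0)/4)$, with $J$ an integer, so small that
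\begin{gather}
y|q|\le\eta/10\quad\text{and}\quad y|\phi'|\le\eta/2\qquad(y\le\sqrt t),\label{t1}\\
\int_{y\le2t}|\phi'|^2dA\le\frac{\eta^4}4,\qquad\int_t^1\max_{|w|=1-y}|q(w)|\,\frac{dy}{\log^2(ey/t)}\le\eta.\label{t2}
\end{gather}
The last integral tends to zero with $t$, by the substitution $y=te^x$ and dominated convergence.

Put $r=1-t$ and write $q=(\eta/t)e^{-S}$. By \eqref{t1} and the maximum principle,
\begin{equation}\label{qb}
|q|\le\tfrac\eta{10}\max(1/y,1/\sqrt t).
\end{equation}
Hence $\Re S\ge1$ for $y\ge t/2$. Using also Harnack's inequality we have
\begin{equation}\label{Sb}
\Re S\gg\log(ey/t),\qquad S'\ll y^{-1}\Re S\qquad(y\ge t).
\end{equation}
For $\zeta\in\T$ let $\ell(\zeta)=t/\Re S(r\zeta)\le t$. Put $\ell_0=\min_\T\ell$ and $\omega=\min(1,y/\ell_0)^{s/4}$. The weight $\omega$ tends to zero at $\T$, and $\int_\D|\phi_n'|^2dA\le\pi$. Therefore \eqref{t1} and \eqref{t2} imply, for large $n$, that
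\begin{equation}\label{n1}
\int_{y\le2t}|\phi_n'|^2\omega\,dA\le\frac{\eta^4}2,\qquad y|\phi_n'|\le\eta\quad(\ell_0\le y\le t).
\end{equation}
Since $(y/t)^{s/4}\le2\omega$ for $y\le2t$, Lemma \ref{L2} applies to $\phi_n$, $Z_n$, $Y_n$ and gives a function $\Gamma$.

\medskip\noindent{\em Construction of $R_n$.} We shall concentrate the Herglotz measure of the dilated function $S(rw)$ at $J$ points, chosen away from the places where $\phi_n'$ is large. The measure
$$\mu_0=\eta^{-2}|\phi_n'|^2\omega\,dA\big|_{y\le2t}+\eta^2\sum_{\zeta\in Y_n}\delta_\zeta$$
has mass $O(\eta^2)$. Let $\zeta_j=e^{2\pi i(j+\tau)/J}$ for $1\le j\le J$, and let $x(w)=\min_j|w-\zeta_j|$. For $0\le y\le2t$ we have $x\ll t$, and the mean of $(t/x)^{1/2}$ over $\tau\in[0,1]$ is $O(1)$. As $\eta$ is small, we can fix $\tau$ so that
$$\mu=(t/x)^{1/2}\mu_0$$
has mass at most $1/6$. In particular no $\zeta_j$ belongs to $Y_n$. Let $I_j$ be the arc of length $2\pi t$ centred at $\zeta_j$, and put
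$$m_j=\int_{I_j}\Re S(r\zeta)\frac{|d\zeta|}{2\pi},\qquad u(w)=i\Im S(0)+\sum_{j=1}^Jm_j\frac{\zeta_j+w}{\zeta_j-w}.$$
Apply Lemma \ref{L1} to the image $\nu$ of $\mu$ under $u$, and define
$$V=e^{-\Theta\circ u},\qquad R_n=\frac{\Gamma V}{Z_n\phi_n'},\qquad G(w)=F(0)+\int_0^wb_n\Gamma V,\qquad E_n=G-p\circ\phi_n.$$
Then $E_n'=(R_n-1)(p\circ\phi_n)'$ and (a) holds. Also $V\ll e^{-\Re u}\le1$. We now estimate $G'$ on three parts of a radius $w=(1-y)\zeta$, writing $\ell=\ell(\zeta)$.

\medskip\noindent$i)$ {\em The range $y\ge t$.} For $\xi\in I_j$ we have $|\xi-w|\asymp|\zeta_j-w|$ and
$$\frac{\zeta_j+w}{\zeta_j-w}-\frac{\xi+w}{\xi-w}\ll\frac ty\cdot\frac{1-|w|^2}{|\xi-w|^2}.$$
We compare $u(w)$ with $S(rw)$ by the Herglotz formula, and $S(rw)$ with $S(w)$ by \eqref{Sb}. This gives
\begin{equation}\label{uS}
\Re u\asymp\Re S,\qquad u-S\ll(t/y)\Re S.
\end{equation}
Consequently $e^{-u}-e^{-S}\ll(t/y)e^{-c_0\Re S}\ll(t/y)^{1+c_0}$. By \eqref{G1}, Lemma \ref{L1}, \eqref{Sb} and \eqref{uS},
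$$\Gamma V=(\eta/t)e^{-u}\big(1+O(\log^{-2}(ey/t))\big).$$
Hence
$$\Gamma V-q\ll\frac\eta t\Big(\frac ty\Big)^{1+c_0}+\frac{|q|}{\log^2(ey/t)}.$$
Since $G'-F'=b_n(\Gamma V-q)+(b_n-b)q$, it follows from \eqref{t2} that for large $n$
\begin{equation}\label{z1}
\int_t^1|G'-F'|\,dy\ll\eta.
\end{equation}

\medskip\noindent$ii)$ {\em The range $\ell\le y\le t$.} For every $y\le t$ we have
$$\tfrac12|\zeta_j-w|\le|\zeta_j-r\zeta|\ll\frac t{x(w)}|\zeta_j-w|.$$
Now $\Re u(w)=(1-|w|^2)\sum m_j|\zeta_j-w|^{-2}$, and $\Re u(r\zeta)\asymp t/\ell$ by \eqref{uS}. Therefore
\begin{equation}\label{Reu}
\frac y\ell\ll\Re u(w)\ll\frac y\ell\Big(\frac t{x(w)}\Big)^2\qquad(0<y\le t).
\end{equation}
In the present range $y\Gamma\ll\eta$ by \eqref{G2} and \eqref{n1}, so that $yG'\ll\eta e^{-c_0y/\ell}$.

The same bound holds for $yF'$. Indeed, for fixed $y$ the function $\xi\mapsto\log(\eta/(y|q(\xi)|))$ is harmonic, and by \eqref{qb} it is positive for $|\xi|<1-y/2$. At $r\zeta$ it is at least $t/\ell$, so by Harnack's inequality it is at least $c_0y/\ell$ at $w$. We conclude that
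\begin{equation}\label{z2}
\int_\ell^t(|G'|+|F'|)\,dy\ll\eta.
\end{equation}

\medskip\noindent$iii)$ {\em The range $y\le\ell$.} For $\xi\in B_w$ we have $x(\xi)\asymp x(w)$ and $\omega(\xi)\gg(y/\ell)^{1/8}$. The Schwarz--Pick lemma gives $|u(w)+\overline{u(\xi)}|\ll\Re u(w)$. Thus, by \eqref{Reu},
$$I(u(w))\gg\mu(B_w)(\Re u(w))^{-1/4}\gg\Big(\frac{y|\phi_n'(w)|}\eta\Big)^2\Big(\frac\ell y\Big)^{1/8},$$
where the powers of $t/x(w)$ have cancelled. Lemma \ref{L1} gives $V-1\ll I(u)^{-1/2}$, and so $y|\phi_n'||V-1|\ll\eta(y/\ell)^{1/16}$. Since
$$E_n'=b_n\big((\Gamma-Z_n\phi_n')V+Z_n\phi_n'(V-1)\big),$$
this and \eqref{G2} yield
\begin{equation}\label{z3}
yE_n'\ll\eta(y/\ell)^\alpha.
\end{equation}

\medskip\noindent{\em Conclusion.} Let $w'=(1-\max(y,\ell))\zeta$, so that $|w-w'|\le t<\eta$. By \eqref{z1} and \eqref{z2} we have $G(w')=F(w')+O(\eta)$, and by \eqref{z3} we have $E_n(w)=E_n(w')+O(\eta)$. Since $\phi_n\to\phi$ uniformly for $y\ge\ell_0$, this proves (b). In the ranges $i)$ and $ii)$ we have $y\ge\ell_0$, and $E_n'$ is bounded there independently of $n$. Together with \eqref{z3} this proves (c).

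Let $\zeta\in Y_n$. Then $\eta^2\ll\mu(\{\zeta\})=\eta^2(t/x(\zeta))^{1/2}\le1$, so that $x(\zeta)\ge\eta^4t$. Since $\sum m_j=\Re S(0)$, the derivative $u'$ is bounded independently of $n$ for $|w-\zeta|\le\eta^4t/2$. Moreover $u(\zeta)$ is purely imaginary. The mass of $\nu$ at $u(\zeta)$ therefore gives $1/I(u(w))\le M'|w-\zeta|^{1/4}$ for these $w$, with $M'$ independent of $n$. Now (d) follows from Lemma \ref{L1} and \eqref{G3}.
\end{proof}

\section{Proofs of the theorems}

\subsection{Compact sets}

\begin{proof}[Proof of Theorem \ref{main}] Taylor expansion shows that (ii) implies (iii), and Hurwitz's theorem shows that (iii) implies (i). Assume (i). We may suppose that $K\subset\D$. Let $0<\varepsilon<1/2$.

It suffices to find a locally univalent $g$ on a simply connected domain $U\supset K$ with $|g-f|\le10\varepsilon$ on $K$. Indeed, then $g'=e^v$, and by Runge's theorem there are polynomials $v_k\to v$ locally uniformly on $U$. Suitable primitives of $e^{v_k}$ are locally univalent entire functions that tend to $g$ uniformly on $K$.

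\medskip\noindent$i)$ {\em Moving the critical points.} By Theorem \ref{merg} there is a nonconstant polynomial $p$ with $|p-f|<\varepsilon$ on $K$. Since $\partial K$ is nowhere dense, we may move the zeros of $p'$ slightly, as in \cite{An}, and assume that $p'\ne0$ on $\partial K$. Let $\Omega_1,\dots,\Omega_m$ be the components of $K^\circ$ that contain zeros of $p'$.

Fix a dense sequence in the domain $\D\setminus K$. Let $U_n$ be the disc $\D$ slit along a Jordan arc which starts on $\T$, otherwise lies in $\D\setminus K$, and passes through the first $n$ points of the sequence and all zeros of $p'$ in $\D\setminus K$. Then $U_n\supset K$ is a simply connected domain, and every zero of $p'$ in $U_n$ lies in some $\Omega_j$. If $m=0$ we take $g=p$. Let $m\ge1$.

By Hurwitz's theorem, a nonconstant limit of Riemann maps $\D\to U_n$ omits the dense sequence, so its image lies in $K^\circ$. Choose $z_j\in\Omega_j$, and let $\phi_{j,n}:\D\to U_n$ be the Riemann map with $\phi_{j,n}(0)=z_j$ and $\phi_{j,n}'(0)>0$. By Carath\'eodory's kernel theorem, $\phi_{j,n}$ converges to a Riemann map $\phi_j:\D\to\Omega_j$. From now on implied constants are independent of $n$, and $o(1)$ denotes a quantity that tends to zero uniformly as $n\to\infty$. We pass to subsequences without changing the notation.

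\medskip\noindent$ii)$ {\em The contact points.} For $i\ne j$ the points $\phi_{j,n}^{-1}(z_i)$ have no limit point in $\D$, because $z_i\notin\Omega_j$. We may assume that they converge to $\zeta_{ji}\in\T$. Let $T_j=\{\zeta_{ji}:i\ne j\}$. Choose $\delta_n\to0$ so slowly that
\begin{equation}\label{slow}
|\phi_{j,n}^{-1}(z_i)-\zeta_{ji}|\le\delta_n^4,\qquad\max_{|w|\le1-\delta_n}|\phi_{j,n}-\phi_j|\to0.
\end{equation}
For $\zeta\in T_j$ put
$$\sigma_\zeta(w)=\frac{\bar\zeta w-(1-\delta_n)}{1-(1-\delta_n)\bar\zeta w},\qquad\chi_\zeta=\frac{1+\sigma_\zeta}2,\qquad\phi_{(j,\zeta),n}=\phi_{j,n}\circ\sigma_\zeta^{-1}.$$
A direct computation shows that
\begin{equation}\label{chi}
|\chi_\zeta(w)|\le\min\Big(1,\frac{2\delta_n}{|w-\zeta|}\Big),\qquad|1-\chi_\zeta(w)|\le\frac{|w-\zeta|}{\delta_n}.
\end{equation}
By \eqref{slow}, the points $\phi_{(j,\zeta),n}(0)$ accumulate only on $\partial\Omega_j\subset\partial K$. Hence we may assume that $\phi_{(j,\zeta),n}$ converges to a constant $\phi_{(j,\zeta)}\in\partial K$.

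Let $\mathcal A$ be the set of all indices $j$ and $(j,\zeta)$. It has at most $m^2$ elements. For $a\in\mathcal A$ put $z_a=\phi_{a,n}(0)$, and let $\rho_n$ be the hyperbolic distance in $U_n$. We have $\rho_n(z_i,z_j)\ge4\log(1/\delta_n)$ for $i\ne j$, and $z_{(j,\zeta)}=\phi_{j,n}((1-\delta_n)\zeta)$. By the triangle inequality and Koebe's distortion theorem it follows for large $n$ that
\begin{equation}\label{far}
\rho_n(z_a,z_{a'})\ge\log(1/\delta_n)\quad(a\ne a'),\qquad|\phi_{a,n}'(0)|\gg\delta_n^2.
\end{equation}
We shall also use that for $v,w\in\D$
\begin{equation}\label{half}
\rho(w,v)\le\rho(w,0)\quad\Longrightarrow\quad|w-v|^2\le|1-\bar vw|^2\le1-|v|^2.
\end{equation}
This follows from the identity $1-\big|\frac{w-v}{1-\bar vw}\big|^2=\frac{(1-|v|^2)(1-|w|^2)}{|1-\bar vw|^2}$.

\medskip\noindent$iii)$ {\em The corrections.} For each $a\in\mathcal A$ we apply Lemma \ref{L3} to the sequence $\phi_{a,n}$, with $\eta=\varepsilon/m^2$. For $Y_n$ we take the radial projections on $\T$ of the points $\phi_{a,n}^{-1}(z_{a'})$, $a'\ne a$. The condition on $p$ holds because $p'\ne0$ on $\partial K$. We denote the resulting functions by $R_{a,n}$ and $E_{a,n}$. It remains to specify $F$.

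For $a=j$ take $F=f\circ\phi_j$, or $F(w)=f(z_j)+\varepsilon w$ if $f$ is constant on $\Omega_j$. Since $f$ is uniformly continuous and the diameter of $\phi_j(B_w)$ tends to zero with $y$, Cauchy's estimate gives $y|F'|\to0$. By (b) we have $|E_{j,n}|\le3\varepsilon$. By (c) and the Hardy--Littlewood theorem, the $E_{j,n}$ satisfy a uniform H\"older condition. We may thus assume that they converge uniformly on $\overline\D$ to a continuous function $L_j$, with $|L_j|\le3\varepsilon$.

For $a=(j,\zeta)$ take $F(w)=p(\phi_{(j,\zeta)})-L_j(\zeta)(1+w)/2$. If $L_j(\zeta)=0$ we simply put $R_{a,n}=1$ and $E_{a,n}=0$. By (b),
\begin{equation}\label{step}
|E_{(j,\zeta),n}\circ\sigma_\zeta+L_j(\zeta)\chi_\zeta|\le2\eta.
\end{equation}

On $U_n$ put $R_a=R_{a,n}\circ\phi_{a,n}^{-1}$ and $E_a=E_{a,n}\circ\phi_{a,n}^{-1}$, so that $E_a'=(R_a-1)p'$. We claim that the errors do not accumulate:
\begin{equation}\label{sum}
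\Big|\sum_{a\in\mathcal A}E_a(z)\Big|\le8\varepsilon+o(1)\qquad(z\in U_n).
\end{equation}
Put $Q_j=L_j-\sum_{\zeta\in T_j}L_j(\zeta)\chi_\zeta$ and $w_j=\phi_{j,n}^{-1}(z)$. By \eqref{step}, the sum in \eqref{sum} differs from $\sum_jQ_j(w_j)$ by at most $2\varepsilon+o(1)$. By \eqref{chi} we have $\sum_{\zeta\in T_j}|\chi_\zeta|\le1+o(1)$, so that $|Q_j|\le6\varepsilon+o(1)$.

Let $z_i$ be a point among $z_1,\dots,z_m$ that is nearest to $z$ in the distance $\rho_n$. For $j\ne i$, \eqref{slow} and \eqref{half} give $w_j-\zeta_{ji}\ll\delta_n^2$. By \eqref{chi} and the continuity of $L_j$ we then have $Q_j(w_j)=o(1)$. Only the term $j=i$ remains, and \eqref{sum} follows.

\medskip\noindent$iv)$ {\em Gluing.} Define $g$ on $U_n$ by
$$g'=p'\prod_{a\in\mathcal A}R_a,\qquad g(z_1)=p(z_1)+\sum_{a\in\mathcal A}E_a(z_1).$$
By (a), the poles of the product cancel exactly the zeros of $p'$ in $U_n$. Hence $g$ is analytic and locally univalent. Expanding the product we find that
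\begin{equation}\label{expand}
g'-p'-\sum_{a\in\mathcal A}E_a'=\sum_{\mathcal B\subset\mathcal A,\ |\mathcal B|\ge2}p'\prod_{a\in\mathcal B}(R_a-1).
\end{equation}
Fix $\mathcal B$ and $z\in U_n$, and choose $a\in\mathcal B$ so that $\varrho=\rho_n(z,z_a)$ is minimal. If $\lambda_n$ is the hyperbolic density of $U_n$, then (c) gives
$$p'(z)(R_a(z)-1)\ll e^{-\alpha\varrho}\lambda_n(z).$$
For $a'\in\mathcal B\setminus\{a\}$ put $D=\rho_n(z_a,z_{a'})$ and $w=\phi_{a',n}^{-1}(z)$. By \eqref{half}, $w$ lies within $O(e^{-D/2})$ of the radial projection of $\phi_{a',n}^{-1}(z_a)$. Also $\log(1/y(w))\le D+\varrho$. By (d) and \eqref{far} we therefore have $R_{a'}(z)=e^H$ with
$$|H|\ll e^{-sD/2}D^2(D+\varrho)\le o(1)(1+\varrho).$$
Since $|e^H-1|\le|H|e^{|H|}$, the product of the factors $|R_{a'}(z)-1|$ is at most $o(1)e^{\alpha\varrho/2}$. Thus \eqref{expand} is bounded in modulus by
$$o(1)\sum_{a\in\mathcal A}e^{-\alpha\rho_n(z,z_a)/2}\lambda_n(z).$$
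The part of a hyperbolic geodesic that lies within distance $\varrho$ of a given point has length at most $2\varrho$. Integration along the geodesic from $z_1$ to $z$ therefore gives $g-p-\sum E_a=o(1)$ on $U_n$. By \eqref{sum} we have $|g-p|\le9\varepsilon$ for large $n$, and so $|g-f|\le10\varepsilon$ on $K$.
\end{proof}

\subsection{The half-plane}

\begin{proof}[Proof of Theorem \ref{ara}] Suppose that $g'$ has no zeros, and write $g'(z)=2ze^{z^2+H(z)}$ for $\Re z>0$. By Cauchy's estimate, $g'(z)-2ze^{z^2}$ is bounded for $\Re z\ge2$. With a suitable branch of $H$ it follows that
$$\Re H(z)\le|z|^2+O(1)\quad(\Re z\ge2),\qquad H(x)\ll e^{-x^2}\quad(x\ge2).$$
Let $\Re z\ge3$ and $x=|z|^2$. Then $|z-x|^2\le x^2-5x<(x-5/2)^2$. The Borel--Carath\'eodory inequality in the disc with centre $x$ and radius $x-2$ gives $H(z)\ll x^3=|z|^6$.

For $\lambda>0$ consider $e^{\lambda(z-3)}H(z)/z^6$ on $\Re z\ge3$. This function is of exponential type, and it is bounded on the line $\Re z=3$ and on $[3,\infty)$. By the Phragm\'en--Lindel\"of principle it is bounded in the two quadrants, and hence it is bounded by its supremum on $\Re z=3$. That supremum does not depend on $\lambda$. Letting $\lambda\to\infty$ we get $H=0$. Thus $g'(z)=2ze^{z^2}$ everywhere and $g'(0)=0$, which is a contradiction.
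\end{proof}

\section{Open problems}

Theorem \ref{ara} shows that Arakelyan's conditions are not sufficient for locally univalent approximation, and one may ask for which closed sets the approximation is always possible. Our example depends on rapid growth in an unbounded component of the interior. It does not exclude a positive result when all components are bounded, or when $f$ is bounded.

Theorem \ref{runge} holds on open Riemann surfaces and has a meromorphic version, and it is natural to ask the same of Theorem \ref{main}. Our proof does not cover these cases. On a surface the neighbourhoods $U_n$ need not be simply connected, so periods would have to be controlled. For meromorphic functions it is the Schwarzian derivative, rather than $\log f'$, that remains analytic.

\end{document}
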